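\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Strong decaying magnetic field]{Nonlinear Schr\"odinger equation with a strong decaying magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We look for solutions of
\[
-(\nabla+\ii A(x))^2u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N
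\]
whose energy is less than twice the ground state energy of the field-free equation. Devillanova and Tintarev found one when the field $B=dA$ vanishes at infinity and is uniformly small. We show that $B$ may be arbitrarily large if it is square integrable with a weight that grows exponentially in a single direction; in the plane a condition on the flux is added. This covers all fields with $B=O(e^{-\alpha|x|})$, $\alpha>\sqrt\lambda$, $N\ge3$. The rate is sharp: for each $\alpha<\sqrt\lambda$ we construct such a field with no nontrivial solution in this energy range. Existence persists under small bounded perturbations of the field, and so holds on an open dense set of fields vanishing at infinity. An electric potential is also allowed.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the problem
\begin{equation}\label{P}\tag{$P$}
-(\nabla+\ii A)^2u+V(x)u=|u|^{p-2}u,\qquad u\in H^{1,2}_A(\R^N),
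\end{equation}
where $N\ge2$, the exponent $p>2$ is subcritical, $V$ tends to a constant $\lambda>0$ at infinity, and the magnetic field $B=dA$ is neither small nor symmetric. Replacing $A$ by $A+\nabla\varphi$ only changes the phase of the solutions, so our hypotheses will depend on $B$ and not on the choice of $A$.

Ground states were obtained by Esteban and Lions \cite{EL} for constant fields, by Arioli and Szulkin \cite{AS} for periodic fields, and by Schindler and Tintarev \cite{ST} for bounded fields under a condition that penalizes escape to infinity. If $V\equiv\lambda$ and $B\not\equiv0$ vanishes at infinity, the minimization problem has no solution. Devillanova and Tintarev \cite[Section 6]{DT} treated this case, for $N\ge3$, by a minimax argument. Let $w$ be the positive radial solution of the field-free equation and let $c_\infty$ be its energy. They found a solution with energy in $(c_\infty,2c_\infty)$ provided that
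\begin{equation}\label{DTcond}
\|B\|_\infty^2\int_{\R^N}|x|^2w^2\dx x\le\big(2^{1-2/p}-1\big)\|w\|_p^p .
\end{equation}
Solutions above the ground state level were recently found for related nonlocal equations in \cite{GLMW,SSYY}, with $A\to0$ at infinity and under a smallness condition on $|A|^2+V-\lambda$. Both papers follow work of B.~Li and Y.~Wei on \eqref{P}, which we know only through their accounts. For small perturbations of the autonomous problem see also \cite{LW}. In the absence of a magnetic field, Bahri and Li \cite{BLi} showed that exponential decay of the coefficients can replace smallness, because two distant copies of $w$ attract each other. Bahri and Lions \cite{BLions} allowed any exponential rate, at the price of higher energy. The Bahri--Li argument was applied to a concave-convex magnetic problem in \cite{PSM}.

Our aim is to find out how far \eqref{DTcond} can be dispensed with. We use the barycenter method of Benci and Cerami \cite{BC} and the two-bump idea of \cite{BLi}. When $A$ itself decays fast, this is a fairly direct adaptation. In general no gauge makes $A$ small enough, each bump needs a gauge of its own, and the attraction is multiplied by an interference factor of Aharonov--Bohm type, which has to be kept away from zero. We also move the two bumps in parallel on opposite sides of a hyperplane, so that exponential decay is needed in one direction only. In $\R^3$, with $V\equiv\lambda$, the condition that replaces \eqref{DTcond} is
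\[
\int_{\R^3}|B(x)|^2e^{2\sqrt\lambda|x_3|}\dx x<\infty .
\]

Section~2 fixes the notation and recalls some facts about the field-free equation. Section~3 describes almost critical sequences that leave every bounded set. In Section~4 we estimate the interaction of two bumps and build a family of test functions. Section~5 contains the existence results, and Section~6 the examples of nonexistence.

The main results are Theorems~\ref{thm:exist} and~\ref{thm:sharp}. The first gives a solution with energy below $2c_\infty$ under either of two conditions: one is weaker than \eqref{DTcond}, and the other puts no restriction on the size of $B$. It also applies to nearby fields, which need not vanish at infinity. Consequently \eqref{DTcond} is superfluous for an open dense set of fields (Corollary~\ref{cor:generic}). The second shows that \eqref{DTcond} cannot be dropped for all fields, and that $\sqrt\lambda$ is the exact threshold for the decay rate. We do not decide the case of rate exactly $\sqrt\lambda$, or that of large planar fields whose flux is an odd multiple of $\pi$. Nor do we decide whether every field vanishing at infinity admits a solution of some higher energy.

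\section{Notation and preliminary facts}
Throughout, $N\ge2$ and $2<p<2^*$, where $2^*=\frac{2N}{N-2}$ ($2^*=\infty$ if $N=2$). The ball of radius $R$ centered at $x$ is $\Omega_R(x)$. Integrals are over $\R^N$ unless indicated, and $f^\pm=\max(\pm f,0)$ for real functions $f$.

A \emph{magnetic field} is a bounded continuous 2-form $B$ with $dB=0$ in the sense of distributions. We put $|B|^2=\sum_{i<j}B_{ij}^2$ and $\|B\|_\infty=\sup|B|$; this does not exceed the norm used in \cite{DT}. A \emph{potential} of $B$ is a continuous 1-form $A$ of at most linear growth with $\partial_iA_j-\partial_jA_i=B_{ij}$. Two potentials differ by the gradient of a $C^1$ function. The Poincar\'e potential centered at $y$,
\[
A^y_j(x)\eqdef\sum_i(x_i-y_i)\int_0^1tB_{ij}(y+t(x-y))\dx t,
\]
satisfies
\begin{equation}\label{poincare}
|A^y(y+x)|\le|x|\int_0^1t|B(y+tx)|\dx t\le\tfrac12\|B\|_\infty|x| .
\end{equation}
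The function $V$ is bounded and measurable, $\inf V>0$, and $V(x)\to\lambda$ as $|x|\to\infty$. Hypotheses and theorems are stated for any $\lambda>0$. They are invariant under the substitution $u(x)=\lambda^{1/(p-2)}\tilde u(\sqrt\lambda x)$, and \emph{everywhere else we take $\lambda=1$}.

Let $\nabla_A=\nabla+\ii A$, so that $\nabla_A(e^{\ii\varphi}u)=e^{\ii\varphi}\nabla_{A+\nabla\varphi}u$. The space $H^{1,2}_A=\{u\in L^2:\nabla_Au\in L^2\}$ carries the product $\langle u,v\rangle_A=\int(\nabla_Au\cdot\overline{\nabla_Av}+Vu\bar v)$. It contains $C_0^\infty$ as a dense subspace, and its elements satisfy the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ \cite[7.21, 7.22]{LL}. We set
\[
J_A(u)\eqdef\langle u,u\rangle_A,\qquad Q_A(u)\eqdef\frac{J_A(u)}{\|u\|_p^2},\qquad I_A(u)\eqdef\tfrac12J_A(u)-\tfrac1p\|u\|_p^p .
\]
If $\zeta$ is real, bounded and Lipschitz, then
\begin{equation}\label{IMS}
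J_A(\zeta u)=\re\langle u,\zeta^2u\rangle_A+\int|\nabla\zeta|^2|u|^2 .
\end{equation}

For $A=0$ and $V\equiv1$ we write $(P_\infty)$ and $Q_\infty$. By \cite{GNN,Kwong}, the positive solutions of $(P_\infty)$ are the translates of one radially decreasing function $w$, and
\begin{equation}\label{wdecay}
w(r)\asymp-w'(r)\asymp r^{(1-N)/2}e^{-r}\qquad(r\ge1).
\end{equation}
In particular $|\nabla w|\le Cw$. Put
\[
m\eqdef\|w\|_p^p,\qquad c_\infty\eqdef\tfrac{p-2}{2p}\,m,\qquad S\eqdef m^{1-2/p},\qquad S_2\eqdef(2m)^{1-2/p}.
\]
On real functions $Q_\infty\ge S$, with equality only for multiples of translates of $w$. A nontrivial solution of \eqref{P} has $I_A(u)=\frac{p-2}{2p}\|u\|_p^p$ and $Q_A(u)=\|u\|_p^{p-2}$. Thus the energies $c_\infty$ and $2c_\infty$ correspond to the values $m$ and $2m$ of $\|u\|_p^p$, and to the values $S$ and $S_2$ of $Q_A$.

The first part of the next lemma is the usual energy doubling for nodal solutions, adapted to complex values.

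\begin{lemma}\label{lem:gap}
{\rm(a)} If $v\ne0$ solves $(P_\infty)$ and $\|v\|_p^p\le2m$, then $v=e^{\ii\theta}w(\cdot-y)$ for some $\theta\in\R$ and $y\in\R^N$.

{\rm(b)} If $V\ge1$ and $B\not\equiv0$, then every solution $u\neq0$ of \eqref{P} has $\|u\|_p^p>m$.
\end{lemma}
\begin{proof}
(a) We may assume that $v(x_0)>0$ at some point $x_0$. Both $\re v$ and $\im v$ solve $-\Delta f+f=|v|^{p-2}f$. If one of them, say $f$, changes sign, then
\[
S\|f^\pm\|_p^2<\|f^\pm\|_{H^{1,2}}^2=\int|v|^{p-2}(f^\pm)^2\le\Big(\int_{\{\pm f>0\}}|v|^p\Big)^{1-2/p}\|f^\pm\|_p^2 ,
\]
and hence $\|v\|_p^p>2m$. So neither changes sign, and the strong maximum principle gives $\im v\equiv0$ and $\re v>0$.

(b) If $\|u\|_p^p\le m$, then $S\le Q_\infty(|u|)\le Q_A(u)\le S$. Therefore $|u|$ is a multiple of a translate of $w$. With $\omega=u/|u|$ we have $|\nabla_Au|^2=|\nabla|u||^2+|u|^2|\nabla_A\omega|^2$, so $\nabla\omega=-\ii A\omega$. Then $\omega=e^{\ii\varphi}$ with $\varphi\in C^1$ and $A=-\nabla\varphi$, whence $B\equiv0$.
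\end{proof}

\begin{lemma}\label{lem:free}
Let $w_1,w_2$ be translates of $w$ and let $W=\max(w_1,w_2)^{p-2}$. Then
\begin{equation}\label{holder}
\int W|u|^2<S_2\|u\|_p^2\qquad\text{for all }u\in L^p\setminus\{0\},
\end{equation}
and $Q_\infty(\sigma w_1+\tau w_2)<S_2$ whenever $\sigma,\tau\ge0$ and $\sigma+\tau=1$.
\end{lemma}
\begin{proof}
Since $\int\max(w_1,w_2)^p<2m$, H\"older's inequality gives \eqref{holder}. The function $u=\sigma w_1+\tau w_2>0$ satisfies $-\Delta u+u\le Wu$, so $\|u\|_{H^{1,2}}^2\le\int Wu^2$.
\end{proof}

We shall use the barycenter
\[
\beta(u)\eqdef\frac1{\|u\|_p^p}\int\frac{x}{1+|x|}\,|u|^p\dx x,
\]
which is uniformly continuous on the unit sphere of $L^p$. Since $w$ is radially decreasing, $\beta(w(\cdot-y))$ is a positive multiple of $y$. It differs from $y/|y|$ by $o(1)$ as $|y|\to\infty$.

\section{Sequences escaping to infinity}
For a fixed field, the loss of compactness is described by the profile decomposition of \cite{DT}. We need less information, but the field has to vary along the sequence.

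\begin{definition}
Let $A^{(k)}$ be potentials of magnetic fields $B^{(k)}$. Functions $u_k\in H^{1,2}_{A^{(k)}}$ form an \emph{$\ell$-sequence} for $(A^{(k)})$ if $\|u_k\|_p^p\to\ell$ and the dual norm of $I'_{A^{(k)}}(u_k)$ tends to zero.
\end{definition}
For such a sequence $J_{A^{(k)}}(u_k)\to\ell$, so $(|u_k|)$ is bounded in $H^{1,2}$. If $A^{(k)}\to A$ locally uniformly, then $(u_k)$ is bounded in $H^{1,2}_\loc$, and each of its weak limit points $u$ solves \eqref{P} and has $\|u\|_p^p\le\ell$.

\begin{lemma}\label{lem:quant}
Let $(u_k)$ be an $\ell$-sequence with $\int(V-1)^-|u_k|^2\to0$, and let $|u_k|(\cdot+y_k)\rightharpoonup v$ in $H^{1,2}$. Then each of the numbers $\|v\|_p^p$ and $\ell-\|v\|_p^p$ is either zero or at least $m$.
\end{lemma}
\begin{proof}
Let $0\le\zeta\le1$ be Lipschitz and $\zeta_k=\zeta(\cdot-y_k)$. By the diamagnetic inequality and \eqref{IMS},
\[
S\|\zeta_ku_k\|_p^2\le J_{A^{(k)}}(\zeta_ku_k)+o(1)\le\int\zeta_k^2|u_k|^p+C\|\nabla\zeta\|_\infty^2+o(1).
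\]
Take $\zeta=\zeta_0(\cdot/R)$ or $\zeta=1-\zeta_0(\cdot/R)$, where $\zeta_0$ has compact support and equals $1$ near the origin. Letting $k\to\infty$ and then $R\to\infty$, we find that both numbers satisfy $St^{2/p}\le t$.
\end{proof}

The following condition on the field is that of \cite{DT}:
\begin{itemize}
\item[$\mathbf{(A)}$] $B(x)\to0$ as $|x|\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:escape}
Let $B^{(k)}\to B$ uniformly, where $B$ satisfies $\mathbf{(A)}$. Let $(u_k)$ be an $\ell$-sequence with $0<\ell<2m$ and $u_k\to0$ in $L^2_\loc$. Then $\ell=m$ and $|\beta(u_k)|\to1$.
\end{lemma}
\begin{proof}
We may pass to subsequences. Since $\ell>0$, the vanishing lemma \cite[Lemma I.1]{Lions} gives points $y_k$ such that $|u_k|(\cdot+y_k)$ has a nonzero weak limit. Necessarily $|y_k|\to\infty$. Choose $\varphi_k$ so that $A^{(k)}+\nabla\varphi_k$ is the Poincar\'e potential of $B^{(k)}$ centered at $y_k$, and put $v_k=(e^{-\ii\varphi_k}u_k)(\cdot+y_k)$. By \eqref{poincare}, the translated potentials tend to zero locally uniformly. Hence $v_k$ converges weakly in $H^{1,2}_\loc$ to a solution $v\ne0$ of $(P_\infty)$ with $\|v\|_p^p\le\ell$. Lemma~\ref{lem:gap} gives $\|v\|_p^p=m$. Since $\int|V-1||u_k|^2\to0$, Lemma~\ref{lem:quant} gives $\ell=m$. Thus $v_k\to v$ in $L^p$, and $\beta(u_k)-y_k/|y_k|\to0$.
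\end{proof}

\section{Interaction of two bumps}
Write $x=(x',x_N)$ and $N_*=\frac12\max(N-3,0)$. We consider two alternative conditions.
\begin{itemize}
\item[$\mathbf{(B_1)}$] For every $y\in\R^N$ there is a potential $\tilde A$ of $B$ such that
\[
\int\big(|\tilde A|^2+V-\lambda\big)\,w^2(\cdot-y)<\big(2^{1-2/p}-1\big)\|w\|_p^p .
\]
\item[$\mathbf{(B_2)}$] One has
\[
\int\big(|B|^2+(V-\lambda)^+\big)\,(1+|x_N|)^{N_*}e^{2\sqrt\lambda|x_N|}\dx x<\infty .
\]
If $N=2$, then in addition $B\in L^1$ and $\Phi\eqdef\int B_{12}\notin\pi+2\pi\Z$.
\end{itemize}

\begin{remark}\label{rem:B1}
By \eqref{poincare}, for $V\equiv\lambda$ condition $\mathbf{(B_1)}$ holds as soon as $\|B\|_\infty$ is less than twice the largest value allowed by \eqref{DTcond}. It also holds if $|A|^2+V-\lambda<(2^{1-2/p}-1)\|w\|_p^p/\|w\|_2^2$ everywhere.
\end{remark}

In the next three lemmas we assume $\mathbf{(A)}$, $\mathbf{(B_2)}$ and $V\ge1$. Introduce the two axial gauges
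\[
(A_\pm)_j(x)\eqdef\int_{\pm\infty}^{x_N}B_{Nj}(x',t)\dx t,\qquad j=1,\dots,N .
\]
The function $f(t)=\|B(\cdot,t)\|_{L^2(\R^{N-1})}$ is integrable, and
\begin{equation}\label{Apm}
\|A_\pm(\cdot,\pm t)\|_{L^2(\R^{N-1})}\le\int_t^\infty f(\pm s)\dx s\le C .
\end{equation}
The form $B-dA_\pm$ is closed and has no $dx_N$ components, so it does not depend on $x_N$. It tends to zero as $x_N\to\pm\infty$ in the sense of distributions, and therefore vanishes. Hence $A_\pm=A+\nabla\varphi_\pm$ with real $\varphi_\pm\in H^{1,2}_\loc$. The phase difference $\chi=\varphi_+-\varphi_-$ depends only on $x'$, and
\[
\partial_j\chi=\int_\R B_{jN}(\cdot,t)\dx t\in L^2(\R^{N-1}).
\]

For $z\in\R^{N-1}$ and $h\ge0$ put
\[
w_\pm(x)\eqdef w(x'-z,x_N\mp h),\qquad U_\pm=U_\pm(z,h)\eqdef e^{\ii\varphi_\pm}w_\pm .
\]
Then $\nabla_AU_\pm=e^{\ii\varphi_\pm}(\nabla w_\pm+\ii A_\pm w_\pm)$. By \eqref{Apm}, $U_\pm\in H^{1,2}_A$ depends continuously on $(z,h)$. Moreover $J_A(U_\pm)\le m+\delta_h$, where
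\[
\delta_h\eqdef\sup_z\sum_\pm\int\big(|A_\pm|^2+V-1\big)w_\pm^2 .
\]
For $h\ge1$ let $K_h(x')=-2(w\,\partial_Nw)(x',h)>0$, and define
\[
\varepsilon_h\eqdef\int_{\R^{N-1}}K_h\dx{x'},\qquad
\kappa_h(z)\eqdef\frac1{\varepsilon_h}\int_{\R^{N-1}}e^{\ii\chi(z+x')}K_h(x')\dx{x'} .
\]
The number $\varepsilon_h$ measures the attraction of the bumps in the absence of a field. The continuous function $\kappa_h$ is the interference factor.

The quantity $\sqrt{h^2+|x'|^2}-h$ is at least $\frac13(|x'|/\sqrt h-1)$, and it is at most $\frac12$ when $|x'|\le\sqrt h$. So \eqref{wdecay} gives
\begin{equation}\label{kernel}
K_h(x')+w^2(x',h)\le Ch^{1-N}e^{-2h}e^{-|x'|/(2\sqrt h)},\qquad \varepsilon_h\ge c\,h^{(1-N)/2}e^{-2h}.
\end{equation}
Integrating, we obtain
\begin{equation}\label{tail}
\int_{\{\pm x_N>0\}}w_\mp^2\le C\varepsilon_h .
\end{equation}

\begin{lemma}\label{lem:cost}
$\liminf_{h\to\infty}\delta_h/\varepsilon_h=0$.
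\end{lemma}
\begin{proof}
Let $g(t)=e^{2t}\sum_\pm\int_{\R^{N-1}}(|A_\pm|^2+V-1)(x',\pm t)\dx{x'}$. We claim that $(1+|t|)^{N_*}g\in L^1(\R)$. For the term containing $V$ this is part of $\mathbf{(B_2)}$. For the terms containing $A_\pm$ and $t<0$ it follows from \eqref{Apm}. For $t>0$, with $\rho(t)=(1+t)^{N_*/2}e^t$, we have
\[
\rho(t)\int_t^\infty f(\pm s)\dx s\le\int_t^\infty e^{t-s}\rho(s)f(\pm s)\dx s ,
\]
and the right side is in $L^2(0,\infty)$ by Young's inequality. This proves the claim.

By \eqref{wdecay}, $w_\pm^2(x',\pm t)\le Ce^{-2h}e^{2t}(1+|h-t|)^{1-N}$. Together with \eqref{kernel} this gives
\[
\delta_h/\varepsilon_h\le Ch^{(N-1)/2}G(h),\qquad G\eqdef g*(1+|\cdot|)^{1-N}.
\]
If $N\ge3$, both factors of the convolution are integrable with the weight $(1+|t|)^{N_*}$, and hence so is $G$. Then $\liminf h^{N_*+1}G(h)=0$, and $N_*+1=\frac{N-1}2$. If $N=2$, then $G\in L^2(\R)$, so $\liminf hG(h)^2=0$.
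\end{proof}

\begin{lemma}\label{lem:coherence}
$\liminf_{h\to\infty}\inf_z|\kappa_h(z)|>0$.
\end{lemma}
\begin{proof}
By \eqref{kernel}, the probability density $K_h/\varepsilon_h$ is at most $Ch^{(1-N)/2}$. Its mass outside $\{|x'|<M\sqrt h\}$ is at most $o_M(1)$, which tends to zero as $M\to\infty$ uniformly in $h$.

Let $N\ge3$ and $R=M\sqrt h$, and let $\bar\chi$ be the mean of $\chi$ over $\{|x'-z|<R\}$. By Poincar\'e's inequality,
\[
|\kappa_h(z)-e^{\ii\bar\chi}|\le2o_M(1)+CM^{N-1}R^{2-N}\int_{|x'-z|<R}|\nabla\chi|\dx{x'} .
\]
Write $\nabla\chi=F_1+F_2$, with $F_1\in L^1$ and $\|F_2\|_2$ as small as we please. The last integral is at most $\|F_1\|_1+CR^{(N-1)/2}\|F_2\|_2$, so it is $o(R^{N-2})$ uniformly in $z$. Letting $h\to\infty$ and then $M\to\infty$, we get $\inf_z|\kappa_h(z)|\to1$.

Let $N=2$. The limits $\chi(\pm\infty)$ exist and differ by $\Phi$. Since $K_h/\varepsilon_h\to0$ uniformly, the distance from $\kappa_h(z)$ to the segment with endpoints $e^{\ii\chi(\pm\infty)}$ tends to zero uniformly in $z$. The distance from this segment to the origin is $|\cos(\Phi/2)|>0$.
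\end{proof}

\begin{lemma}\label{lem:interaction}
Let $W=\max(w_+,w_-)^{p-2}$ and $q(u,v)=\langle u,v\rangle_A-\int Wu\bar v$. Then, for all $z$ and all $h\ge1$,
\[
q(U_\pm,U_\pm)\le\delta_h,\qquad
|q(U_+,U_-)+\varepsilon_h\kappa_h(z)|\le C\big(\delta_h+\sqrt{\delta_h\varepsilon_h}\big).
\]
\end{lemma}
\begin{proof}
The first inequality holds because $\int Ww_\pm^2\ge m$. For the second, let $\psi=e^{\ii\chi}w_-$. Then $U_+\overline{U_-}=w_+\psi$ and, since $\nabla\chi=A_+-A_-$,
\[
\nabla_AU_+\cdot\overline{\nabla_AU_-}=\nabla w_+\cdot\nabla\psi+\ii e^{\ii\chi}A_+\cdot\big(w_+\nabla w_--w_-\nabla w_+-\ii A_-w_+w_-\big).
\]
The last term is bounded by $C|A_+|w_+(1+|A_-|)w_-$. By \eqref{tail}, its integral over $\{x_N>0\}$ is $O(\delta_h+\sqrt{\delta_h\varepsilon_h})$. Also $\int(V-1)w_+w_-\le\delta_h$. In $\{x_N>0\}$ we have $-\Delta w_++w_+=Ww_+$, so Green's formula gives
\[
\int_{\{x_N>0\}}\big(\nabla w_+\cdot\nabla\psi+(1-W)w_+\psi\big)=-\int_{\{x_N=0\}}\psi\,\partial_Nw_+\dx{x'}=-\tfrac12\varepsilon_h\kappa_h(z).
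\]
In $\{x_N<0\}$ we exchange the roles of the bumps, taking $\psi=e^{\ii\chi}w_+$, and obtain the same contribution.
\end{proof}

\begin{proposition}\label{prop:test}
Assume $\mathbf{(A)}$ and one of $\mathbf{(B_1)}$, $\mathbf{(B_2)}$, and let $\eta>0$. There are a compact convex neighborhood $D$ of $0\in\R^N$ and a continuous map $\gamma:D\to H^{1,2}_A\setminus\{0\}$, with $|\gamma(\xi)(x)|\le Ce^{-|x|}$, such that
\begin{align}
&Q_A(\gamma(\xi))<S_2&&\text{for }\xi\in D,\label{inside}\\
&Q_A(\gamma(\xi))<S+\eta,\quad \beta(\gamma(\xi))\cdot\xi>0&&\text{for }\xi\in\partial D.\label{boundary}
\end{align}
\end{proposition}
\begin{proof}
We may assume that $S+\eta<S_2$. Suppose first that $\mathbf{(B_1)}$ holds. The expression
\[
J_A(e^{\ii\varphi}w(\cdot-y))=m+\int\big(|A+\nabla\varphi|^2+V-1\big)w^2(\cdot-y)
\]
is convex in $\varphi$ and continuous in $y$. If $A+\nabla\varphi=A^y$, it tends to $m$ as $|y|\to\infty$, by \eqref{poincare} and $\mathbf{(A)}$. Let $D$ be a large closed ball. Near each point of $D$ a single phase $\varphi$ gives the required bounds on $Q_A$. A finite partition of unity in $y$ combines these phases into $\varphi_y$, and we take $\gamma(y)=e^{\ii\varphi_y}w(\cdot-y)$.

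Suppose now that $\mathbf{(B_2)}$ holds. Replacing $V$ by $\max(V,1)$ can only increase $Q_A$, so we assume $V\ge1$. We let $h\to\infty$ along a sequence on which $\delta_h=o(\varepsilon_h)$ and $|\kappa_h|\ge c>0$; it exists by Lemmas~\ref{lem:cost} and~\ref{lem:coherence}. For $t\in[0,h]$ and $s\in[-1,1]$ define
\[
U(z,t,s)\eqdef\sigma U_+(z,t)+\tau\,\omega(z)U_-(z,t),
\]
where $\sigma=\frac{1+s}2$, $\tau=\frac{1-s}2$ and $\omega=\kappa_h/|\kappa_h|$.

\emph{Step 1: $t=h$.} Here $U\ne0$, because $w_+$ and $w_-$ are not proportional. Fix $\tau_0\in(0,\frac12)$ with $(1-2\tau_0)^{-2}S<S_2$. If $\min(\sigma,\tau)\le\tau_0$, the triangle inequality gives
\[
Q_A(U)\le(1-2\tau_0)^{-2}m^{-2/p}(m+\delta_h)<S_2
\]
for large $h$. Otherwise, by Lemma~\ref{lem:interaction},
\[
q(U,U)\le-2\tau_0^2\,\varepsilon_h|\kappa_h(z)|+o(\varepsilon_h)<0,
\]
and $Q_A(U)<S_2$ by \eqref{holder}. Both estimates are uniform in $z$. We fix $h$ so large that they hold and that $Q_A(U_\pm(z,h))<S+\eta$ for all $z$.

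\emph{Step 2: $|z|\to\infty$.} Since $\nabla\chi\in L^2$, there are constants $c_z$ with $\chi(z+\cdot)-c_z\to0$ in $L^2_\loc$. Hence $\kappa_h(z)e^{-\ii c_z}\to1$, and $\omega(z)e^{-\ii\chi(z+\cdot)}\to1$ locally in measure. With $w_\pm$ now centered at $(z,\pm t)$, we have
\begin{align*}
e^{-\ii\varphi_+}U&=\sigma w_++\tau\omega e^{-\ii\chi}w_-,\\
e^{-\ii\varphi_+}\nabla_AU&=\sigma(\nabla w_++\ii A_+w_+)+\tau\omega e^{-\ii\chi}(\nabla w_-+\ii A_-w_-).
\end{align*}
By \eqref{Apm} and dominated convergence, $\|A_\pm w_\pm\|_2\to0$. Therefore, with $U^0=\sigma w_++\tau w_-$,
\[
Q_A(U)-Q_\infty(U^0)\to0,\qquad\beta(U)-\beta(U^0)\to0,
\]
uniformly in $t$ and $s$. The value $Q_\infty(U^0)$ does not depend on $z$. It is less than $S_2$ by Lemma~\ref{lem:free}, and it equals $S$ if $t=0$ or $s=\pm1$. So there is $R$ such that for $|z|\ge R$ we have $U\ne0$ and $Q_A(U)<S_2$ for all $t,s$; $Q_A(U)<S+\eta$ if $t=0$ or $s=\pm1$; and $\beta(U)\cdot(z,s)>0$ if $t=0$.

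\emph{Step 3.} Let $D=\{|z|\le R+1\}\times[-1,1]$ and
\[
\gamma(z,s)=U(z,t(z),s),\qquad t(z)=h\min(1,R+1-|z|).
\]
For $s=\pm1$ the vector $\beta(\gamma(z,s))$ is a positive multiple of $(z,\pm t(z))$, whose product with $(z,\pm1)$ is positive. The other assertions follow from Steps 1 and 2.
\end{proof}

\section{Existence of solutions}
\begin{theorem}\label{thm:exist}
Let $N\ge2$, $2<p<2^*$ and $\lambda>0$. Assume $\mathbf{(A)}$ and one of $\mathbf{(B_1)}$, $\mathbf{(B_2)}$.
\begin{itemize}
\item[(i)] Problem \eqref{P} has a solution $u$ with $0<I_A(u)<2c_\infty$.
\item[(ii)] If $V\ge\lambda$ and $B\not\equiv0$, there is $\epsilon>0$ with the following property. For every magnetic field $B'=dA'$ with $\|B'-B\|_\infty<\epsilon$, problem \eqref{P} with $A'$ in place of $A$ has a solution $u$ with $c_\infty<I_{A'}(u)<2c_\infty$.
\end{itemize}
\end{theorem}

Before the proof we recall the minimax principle \cite[Chapter 3]{Gh}, in the form we need. Let $\Sigma=\{u\in H^{1,2}_A:\|u\|_p=1\}$, a complete $C^1$ manifold. Let $g_0:D\to\Sigma$ be continuous, and let
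\[
d=\inf\Big\{\max_DJ_A\circ g\ :\ g\in C(D,\Sigma),\ g=g_0\text{ on }\partial D\Big\}.
\]
If $d>\max_{\partial D}J_A\circ g_0$, then $J_A|_\Sigma$ has a Palais--Smale sequence at the level $d$. Multiplied by $d^{1/(p-2)}$, such a sequence becomes a $d^{p/(p-2)}$-sequence for the fixed potential $A$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We show that the following two statements cannot both hold:
\begin{itemize}
\item[(a)] there are fields $B^{(k)}\to B$ uniformly, none of which admits a solution with $0<\|u\|_p^p<2m$;
\item[(b)] $B$ admits no solution with $0<\|u\|_p^p\le m$.
\end{itemize}
This proves (i), on taking $B^{(k)}=B$. It also proves (ii), by Lemma~\ref{lem:gap}(b) applied to $B$ and to $B'$.

Assume (a) and (b). By \eqref{poincare} we can choose the potentials so that
\begin{equation}\label{close}
|A^{(k)}(x)-A(x)|\le\|B^{(k)}-B\|_\infty|x| .
\end{equation}
By (a), for each fixed $k$,
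\begin{equation}\label{vanish}
\text{every $\ell$-sequence for $A^{(k)}$ with $\ell<2m$ tends to zero in }L^2_\loc .
\end{equation}
It follows that $\inf Q_{A^{(k)}}\ge S$. Indeed, otherwise Ekeland's principle gives a minimizing $\ell$-sequence with $0<\ell<m$. Along it $\int(V-1)|u|^2\to0$ by \eqref{vanish}, and the diamagnetic inequality shows that the limit of $Q_{A^{(k)}}$ is at least $S$.

Next we claim that, for some $\eta>0$ and all large $k$,
\begin{equation}\label{barrier}
\beta(u)=0\quad\Longrightarrow\quad Q_{A^{(k)}}(u)\ge S+2\eta .
\end{equation}
If not, along a subsequence there are $u_k$ with $\beta(u_k)=0$ and $Q_{A^{(k)}}(u_k)\to S$. These are almost minimizers, so Ekeland's principle yields an $m$-sequence $(\tilde u_k)$ for $(A^{(k)})$ with $\beta(\tilde u_k)\to0$. By (b), $\tilde u_k\to0$ in $L^2_\loc$. This contradicts Lemma~\ref{lem:escape}.

Take $\gamma$ from Proposition~\ref{prop:test} for this $\eta$. By \eqref{close} and the exponential bound on $\gamma$, the map $\gamma$ is continuous into $H^{1,2}_{A^{(k)}}$, and $Q_{A^{(k)}}\circ\gamma\to Q_A\circ\gamma$ uniformly on $D$. Let $d_k$ be the minimax value for $A^{(k)}$ with $g_0=\gamma/\|\gamma\|_p$. By \eqref{boundary} and Brouwer's theorem, $\beta\circ g$ has a zero for every admissible $g$. Hence, for large $k$,
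\[
\max_{\partial D}Q_{A^{(k)}}\circ\gamma<S+2\eta\le d_k\le\max_DQ_A\circ\gamma+o(1).
\]
By \eqref{inside}, a subsequence of $\ell_k=d_k^{p/(p-2)}$ converges to some $\ell\in(m,2m)$. For each large $k$ the minimax principle gives an $\ell_k$-sequence for $A^{(k)}$, and by \eqref{vanish} it tends to zero in $L^2_\loc$. A diagonal choice gives an $\ell$-sequence for $(A^{(k)})$ that tends to zero in $L^2_\loc$. This again contradicts Lemma~\ref{lem:escape}.
\end{proof}

By Remark~\ref{rem:B1}, the theorem contains the existence result of \cite{DT} quoted in the introduction. The next statement is a special case of $\mathbf{(B_2)}$.

\begin{corollary}\label{cor:exp}
Let $V\equiv\lambda$, $B\not\equiv0$ and $|B(x)|\le Me^{-\alpha|x|}$, with $\alpha>\sqrt\lambda$ and $M$ arbitrary. If $N=2$, assume that the flux of $B$ is not an odd multiple of $\pi$. Then \eqref{P} has a solution with energy in $(c_\infty,2c_\infty)$.
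\end{corollary}

\begin{corollary}\label{cor:generic}
Let $N\ge2$ and $V\equiv\lambda$. In the Banach space of magnetic fields satisfying $\mathbf{(A)}$, with the uniform norm, there is an open dense set of fields for which \eqref{P} has a solution with energy in $(c_\infty,2c_\infty)$.
\end{corollary}
\begin{proof}
Let $B\not\equiv0$ satisfy $\mathbf{(A)}$. By \eqref{poincare}, $A^0(x)=o(|x|)$ at infinity. If $\zeta\in C_0^\infty$ equals $1$ near the origin, the fields $d(\zeta(\cdot/R)A^0)$ therefore converge to $B$ uniformly as $R\to\infty$. They have compact support, and zero flux if $N=2$. For large $R$, Theorem~\ref{thm:exist}(ii) gives existence in a neighborhood of each of them.
\end{proof}

\section{Sharpness of the decay rate}
\begin{theorem}\label{thm:sharp}
Let $N\ge2$, $2<p<2^*$, $V\equiv\lambda$ and $0<\alpha<\sqrt\lambda$. There is a smooth potential $A$ with $|A(x)|+|B(x)|\le Me^{-\alpha|x|}$ for some $M$, such that every nontrivial solution of \eqref{P} has $I_A(u)>2c_\infty$.
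\end{theorem}

For $N=2$ this field has zero flux, so only the rate distinguishes it from the fields of Corollary~\ref{cor:exp}. The construction uses a classical averaging effect: a rapidly oscillating magnetic potential acts like a repulsive electric one. We show that a solution of low energy would consist of at most two bumps, whose attraction is too weak to balance this repulsion.

Let $\langle x\rangle=\sqrt{1+|x|^2}$. For a large integer $k$ put $n=k^3$ and
\[
a(x)\eqdef ke^{-\alpha\langle x\rangle},\qquad\Psi\eqdef\frac an\sin(nx_1),\qquad A\eqdef(-\partial_2\Psi,\partial_1\Psi,0,\dots,0).
\]
We suppress the index $k$; the constants $c,C$ below do not depend on it. We have $\operatorname{div}A=0$, $|A|\le Ca$ and $|B|\le Cna$. With the notation $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, integration by parts gives
\begin{equation}\label{bracket}
\int(A\cdot\nabla f)\,g=\int\Psi\{f,g\}\qquad(f,g\in H^{1,2}).
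\end{equation}
Since $|A|^2=\frac12a^2(1+\cos2nx_1)+O(a^2/n)$, it also gives
\begin{equation}\label{average}
\Big|\int\big(|A|^2-\tfrac12a^2\big)F\Big|\le\frac Cn\int a^2(|F|+|\nabla F|)\qquad(F\in W^{1,1}).
\end{equation}
Because $a^2/n\le1/k$, these two formulas imply, for large $k$,
\begin{equation}\label{coercive}
J_A(f)\ge\tfrac12\big(\|f\|_{H^{1,2}}^2+\|af\|_2^2\big)\qquad(f\in H^{1,2}).
\end{equation}

Suppose, for contradiction, that for infinitely many $k$ there is a solution $u$ with $0<\|u\|_p^p\le2m$. We pass to subsequences freely, and write the equation as
\begin{equation}\label{Lu}
Lu=r,\qquad L\eqdef-\Delta+1-|u|^{p-2},\qquad r\eqdef2\ii A\cdot\nabla u-|A|^2u .
\end{equation}
Zero is the simple, isolated lowest eigenvalue of $-\Delta+1-w^{p-2}$. Fix $\nu\in(\alpha,1)$, and then $\vartheta>0$ such that $\nu^2+2\vartheta\le1$ and this operator is at least $2\vartheta$ on the orthogonal complement of $w$ in $L^2$.

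\begin{lemma}\label{lem:shape}
There are $l\in\{1,2\}$ sequences of points $y^i$, $1\le i\le l$, with $|y^1|\le|y^l|$, $|y^1|\to\infty$, and $|y^1-y^2|\to\infty$ if $l=2$, such that $\|u\|_{L^2(\Omega_2(y^i))}\ge c$ and
\begin{equation}\label{decay}
|u(x)|+\|u\|_{H^{2,2}(\Omega_1(x))}+\|au\|_{L^2(\Omega_1(x))}\le Ce^{-\nu\varrho(x)},
\end{equation}
where $\varrho(x)=\min_i|x-y^i|$. Moreover, with $b=a(y^1)$,
\begin{equation}\label{b}
a\le be^{\alpha\varrho},\qquad\|ae^{-\nu\varrho}\|_2+\|r\|_2\le Cb .
\end{equation}
\end{lemma}
\begin{proof}
By Kato's inequality, $L|u|\le0$. The coefficient $|u|^{p-2}$ is bounded in $L^{p/(p-2)}$, and $\frac p{p-2}>\frac N2$. So the local estimate for subsolutions gives $|u(x)|\le C\|u\|_{L^2(\Omega_2(x))}\le C$. Also $\|u\|_\infty\ge1$, because $\|u\|_2^2\le\|u\|_p^p$.

Consider any sequence of points $y$ at which $|u(y)|$ stays away from zero. By \eqref{coercive}, $a(y)$ is bounded, so $|y|\to\infty$. By Lemma~\ref{lem:quant}, each weak limit $v$ of $|u|(\cdot+y)$ has $\|v\|_p^p\ge m$. Hence there are at most two mutually diverging sequences of this kind. Take a maximal family $y^1,\dots,y^l$. Then there is $R$ such that $|u|^{p-2}\le\vartheta$ on $\{\varrho\ge R\}$ for large $k$. On this set $|u|$ is a subsolution of $-\Delta+\nu^2$, while $\sum_ie^{-\nu|x-y^i|}$ is a supersolution. Therefore $|u|\le Ce^{-\nu\varrho}$.

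Applying \eqref{IMS} and \eqref{coercive} to cutoffs of $u$, we get
\[
\|u\|_{H^{1,2}(\Omega_j(x))}+a(x)\|u\|_{L^2(\Omega_j(x))}\le C\|u\|_{L^2(\Omega_{j+1}(x))},\qquad j=1,2,3 .
\]
Using this twice gives $\|r\|_{L^2(\Omega_2(x))}\le C\min(a(x),1)e^{-\nu\varrho(x)}$. Now \eqref{decay} follows from interior estimates for \eqref{Lu}. Finally, \eqref{b} follows from $|\nabla\log a|\le\alpha<\nu$ and $a(y^i)\le b$.
\end{proof}

The term of $r$ that is linear in $A$ could dominate the repulsion, which has size $b^2$. The next lemma rules this out. It expresses the fact that two bumps cannot carry a current from one to the other.

\begin{lemma}\label{lem:jacobian}
Let $\mathcal N(F)=\int a(|F|+|\nabla F|)$. Then $\mathcal N(\{u,\bar u\})\le Cb^2$.
\end{lemma}
\begin{proof}
By \eqref{b} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Nbound}
\mathcal N(\{f,g\})\le Cb\|g\|_{H^{2,2}}\quad\text{if }\ \|f\|_{H^{2,2}(\Omega_1(x))}\le Ce^{-\nu\varrho(x)}\text{ for all }x.
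\end{equation}
This settles the case in which $b$ stays away from zero. Assume that $b\to0$.

\emph{Step 1: the low spectrum of $L$.} Since $r\to0$ in $L^2$, each $u(\cdot+y^i)$ converges locally to a nontrivial solution of $(P_\infty)$. By Lemma~\ref{lem:gap}(a) and \eqref{decay}, there are translates $w_i$ of $w$, centered at bounded distance from $y^i$, such that
\[
|u|^{p-2}-\sum_iw_i^{p-2}\to0\quad\text{in }L^{p/(p-2)}.
\]
Choose functions $\zeta_i$ with $\sum\zeta_i^2=1$ and $\|\nabla\zeta_i\|_\infty\to0$, such that $\zeta_i=1$ on a ball about $y^i$ whose radius tends to infinity. If $f$ is orthogonal to all $\zeta_iw_i$, localization as in \eqref{IMS} gives
\[
(Lf,f)\ge2\vartheta\|f\|_2^2-o(1)\|f\|_{H^{1,2}}^2 .
\]
Since $\|f\|_{H^{1,2}}^2\le(Lf,f)+C\|f\|_2^2$, we get $(Lf,f)\ge\vartheta\|f\|_2^2$ for large $k$. Thus the spectral subspace of $L$ for $(-\infty,\vartheta)$ has dimension at most two.

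Let $\psi_j$ be real orthonormal eigenfunctions spanning this subspace, with eigenvalues $\mu_j$, which are bounded. The comparison argument of Lemma~\ref{lem:shape} applies to $|\psi_j|$, and gives $\|\psi_j\|_{H^{2,2}(\Omega_1(x))}\le Ce^{-\nu\varrho(x)}$. Write $u=u_0+v$, where $u_0=\sum z_j\psi_j$, $|z_j|\le C$, and $v$ is orthogonal to the $\psi_j$. Then $\|v\|_{H^{2,2}}\le C\|r\|_2\le Cb$, so by \eqref{Nbound}
\[
\mathcal N(\{u,\bar u\})\le\mathcal N(\{u_0,\bar u_0\})+Cb^2 .
\]
If the dimension is less than two, $\{u_0,\bar u_0\}=0$ and we are done. Otherwise we may take $\psi_1>0$ and $\delta\eqdef\mu_2-\mu_1>0$. Since $\{u_0,\bar u_0\}=(z_1\bar z_2-\bar z_1z_2)\{\psi_1,\psi_2\}$, it suffices to prove that
\begin{equation}\label{two}
\mathcal N(\{\psi_1,\psi_2\})\le Cb\sqrt\delta\qquad\text{and}\qquad|z_1z_2|\sqrt\delta\le Cb .
\end{equation}

\emph{Step 2: the first inequality.} Let $E=\psi_1^2|\nabla(\psi_2/\psi_1)|^2$. The ground state representation gives $\int E=((L-\mu_1)\psi_2,\psi_2)=\delta$. By Harnack's inequality for $\psi_1$ and Poincar\'e's inequality, for each $x$ there is $c_x\in\R$ such that $\phi_x=\psi_2-c_x\psi_1$ satisfies $\int_{\Omega_2(x)}\phi_x^2\le C\int_{\Omega_2(x)}E$. As $(L-\mu_1)\phi_x=\delta\psi_2$, we obtain
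\[
\|\phi_x\|_{H^{2,2}(\Omega_1(x))}^2\le C\int_{\Omega_2(x)}(E+\delta^2\psi_2^2).
\]
Since $\{\psi_1,\psi_2\}=\{\psi_1,\phi_x\}$ and $\delta\le C$, it follows that
\[
\mathcal N(\{\psi_1,\psi_2\})\le C\int a(x)e^{-\nu\varrho(x)}\|\phi_x\|_{H^{2,2}(\Omega_1(x))}\dx x\le Cb\sqrt\delta .
\]

\emph{Step 3: the second inequality.} By \eqref{Lu} and \eqref{bracket},
\[
\mu_jz_j=\int r\psi_j=2\ii\int\Psi\{u_0+v,\psi_j\}-\int|A|^2u\psi_j .
\]
We have $|\Psi|\le a$, so Step 2, \eqref{Nbound} and \eqref{b} give $|\mu_jz_j|\le C(b\sqrt\delta+b^2)$. Hence
\[
\delta|z_1z_2|=|z_1\,\mu_2z_2-z_2\,\mu_1z_1|\le C(b\sqrt\delta+b^2).
\]
This proves the second inequality of \eqref{two} if $\sqrt\delta\ge b$. If $\sqrt\delta<b$, it holds because the $z_j$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $e\in\R^N$ with $|e|\le2$, and let $0\le\zeta\le1$ with $|\nabla\zeta|\le1$. Put
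\[
T\eqdef\int|\nabla\zeta|\big(|\nabla u|^2+(1+a^2)|u|^2\big).
\]
Multiply \eqref{Lu} by $\zeta\,\partial_e\bar u$, integrate, and take real parts. After integration by parts the left side is $O(T)$. For the first term on the right we use \eqref{bracket}, the identity $\re(2\ii\{u,\partial_e\bar u\})=\ii\,\partial_e\{u,\bar u\}$, and Lemma~\ref{lem:jacobian}:
\[
\re\int2\ii(A\cdot\nabla u)\,\zeta\,\partial_e\bar u=\ii\int\zeta\Psi\,\partial_e\{u,\bar u\}+O(T)=O(b^2/n+T).
\]
For the second term, \eqref{average}, \eqref{decay} and \eqref{b} give
\[
-\frac12\int\zeta|A|^2\partial_e|u|^2=\frac14\int\zeta\,\partial_e(a^2)|u|^2+O(b^2/n+T).
\]
Since $\nabla(a^2)=-2\alpha a^2x/\langle x\rangle$, we conclude that
\begin{equation}\label{force}
\int\zeta\,\frac{e\cdot x}{\langle x\rangle}\,\frac{a^2|u|^2}{b^2}\dx x=O\Big(\frac1n+\frac T{b^2}\Big).
\end{equation}

Let $e^i=\lim y^i/|y^i|$. On any ball of fixed radius about $y^i$ we have $x/\langle x\rangle\to e^i$. By Lemma~\ref{lem:shape}, the density $a^2|u|^2/b^2$ is at most $Ce^{-2(\nu-\alpha)\varrho}$, and its integral over $\Omega_2(y^1)$ is at least $c>0$.

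If $l=1$, or if $l=2$ and $e^2\ne-e^1$, take $\zeta\equiv1$ and $e=\sum_ie^i$. Then $e\cdot e^i>0$ for each $i$, so the left side of \eqref{force} has a positive lower limit. Since $T=0$, the right side tends to zero, a contradiction.

In the remaining case $e^2=-e^1$, so that $d\eqdef|y^1-y^2|\ge(2-o(1))|y^1|$ and $b^2\ge e^{-(\alpha+o(1))d}$. Take $e=e^1$, and let $\zeta$ equal $1$ on $\Omega_{d/2}(y^1)$ and $0$ outside $\Omega_{d/2+1}(y^1)$. The left side of \eqref{force} again has a positive lower limit. By \eqref{decay}, $T\le Cd^{N-1}e^{-\nu d}$, which is $o(b^2)$ because $\nu>\alpha$. This is again a contradiction. Hence $A$ has the required property for all sufficiently large $k$.
\end{proof}

\end{document}
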